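\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Stabilization and its failure\\ for viscous and non-smooth regularizations\\ of a forward-backward parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider diffusion in a closed body, governed by a double-well free energy and regularized by viscosity and by a maximal monotone graph acting on the rate of the concentration. We give a necessary and sufficient condition for all solutions of a given mass to converge to equilibrium: either the graph is multivalued at the origin, or the mass is not degenerate in an explicit sense. When the condition fails, there are solutions whose $\omega$-limit set is an arc of steady states. For the viscous diffusion equation of Novick-Cohen and Pego with the quartic potential, such solutions can be $C^\infty$ and start arbitrarily close to the uniform critical mixture. The same holds for the viscoelastic bar with inertia studied by Andrews and Ball.
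\end{abstract}

\section{Introduction}

We study the concentration $u$ and the chemical potential $\mu$ of a species that diffuses in a body $\Omega\subset\RR^n$ and separates into two phases. Our question is whether the process comes to rest, and how the answer depends on the dissipation mechanism.

\head{Regularizations of backward diffusion.} If the free energy $\psi$ has two wells, the system $\dt u=\Delta\mu$, $\mu=\psi'(u)$ is backward parabolic wherever $\psi''(u)<0$. The typical example is
\begin{equation}\label{quartic}
\psi(u)=\kappa u^2(1-u)^2,\qquad \kappa>0 .
\end{equation}
Novick-Cohen and Pego \cite{NP} obtained a well-posed problem by adding a viscous term to $\mu$. Following a proposal of Tomassetti \cite{To}, Bonetti, Colli and Tomassetti \cite{BCT} added a maximal monotone graph $\beta$ as well. After scaling time and length, their system reads
\begin{subequations}\label{sys}
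\begin{equation}
\dt u=\Delta\mu,\qquad \mu\in\psi'(u)+\dt u+\beta(\dt u)\qquad\text{in }\Omega\times(0,\infty).
\end{equation}
Their main examples are dry friction, $\beta=\beta_0\operatorname{sign}$, a two-sided bound on the rate $\dt u$, and the irreversibility constraint $\dt u\ge0$. They proved well-posedness when $\mu$ is prescribed on $\Gamma:=\partial\Omega$, so that the potential is dictated by a reservoir. As in \cite{NP}, we consider a closed body,
\begin{equation}
\partial_\nu\mu=0\qquad\text{on }\Gamma\times(0,\infty),
\end{equation}
\end{subequations}
in which the mass is conserved and the level of $\mu$ is left to the dynamics.

\head{The stabilization problem.} Let $\beta=0$. Every function $u$ for which $\psi'(u)$ is constant is a steady state, whatever the arrangement of the phases. The energy decreases along solutions, and $\psi'(u(t))$ approaches a spatial constant $\sigma(t)$. The difficulty is to decide whether $\sigma(t)$ has a limit. With interfacial energy and an analytic $\psi$, convergence follows from the {\L}ojasiewicz--Simon inequality \cite{RH}. That tool is not available for \eqref{sys}.

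The problem arose first in one-dimensional viscoelasticity. The strain $u=y_x$ of a bar with fixed ends, governed by $y_{tt}=(\psi'(y_x)+y_{xt})_x$, solves
\begin{equation}\label{inert}
\dt^2u=\Delta\mu,\qquad \mu=\psi'(u)+\dt u,\qquad \partial_\nu\mu=0,\qquad \io\dt u=0 .
\end{equation}
Andrews and Ball \cite{AB} studied its asymptotics under a nondegeneracy condition on $\psi'$; see also \cite{P87}. Novick-Cohen and Pego proved stabilization for \eqref{sys} with $\beta=0$ under a condition of the same type, which excludes linear relations among the branches of $(\psi')^{-1}$. Conditions of this kind also enter the vanishing-viscosity theory \cite{Pl,Sk}. They fail for \eqref{quartic}, because the three roots of $\psi'(u)=\sigma$ have a constant sum. The case left open is the critical mixture, of mean concentration $1/2$.

Later progress has concerned the nonlocal ordinary differential equation
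\begin{equation}\label{ode}
\dt u=-\psi'(u)+\frac1{|\Omega|}\io\psi'(u),
\end{equation}
for which convergence was proved for data with finitely many values \cite{P92} and under other hypotheses \cite{BS,HMNW}. Park and Pego \cite{PP} then found non-convergent solutions of \eqref{ode}, for a piecewise linear and for a cubic $\psi'$. This is the work closest to ours. To our knowledge, the question has remained open for the partial differential equations \eqref{sys} and \eqref{inert}.

\head{The results.} We solve the stabilization problem for \eqref{sys}, for every double-well potential, every graph $\beta$ and every space dimension. For the quartic potential the answer is:
\[
\text{all solutions of mean $M$ converge}\quad\Longleftrightarrow\quad \beta(0)\neq\{0\}\ \text{ or }\ M\ne\tfrac12 .
\]
Thus a jump of $\beta$ at the origin is exactly what makes stabilization unconditional. Dry friction achieves this, however weak it is. No graph that is single-valued at the origin does, however steep it is. For $\beta=0$ and $M=1/2$ we construct smooth non-convergent solutions of both \eqref{sys} and \eqref{inert}.

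\head{The method.} The mechanism is the one discovered in \cite{PP}. A part of the body remains in the unstable phase forever, and ever smaller portions leave it for the two stable phases. The imbalance between the portions that have yet to leave drives $\sigma(t)$ along an arc of steady states.

The construction in \cite{PP} rests on estimates of the forward evolution of explicit data, and on the fact that in \eqref{ode} all points feel the same potential. In \eqref{sys} they do not, and the instability amplifies the differences exponentially. We therefore prescribe, instead of $u(0)$, the time at which each point leaves the unstable phase, in the spirit of the Lyapunov--Perron method. A fixed point argument solves this problem after $\mu$ has been confined to an interval by a penalization. We then show, using only the energy and its convexity along the steady states, that the penalization is eventually inactive. Nothing is linearized, which is why $\beta$ can be arbitrary.

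Section~\ref{sec:main} contains the assumptions and the statements, and Section~\ref{sec:est} the basic estimates. Convergence is proved in Section~\ref{sec:conv}, and the non-convergent solutions are constructed in Section~\ref{sec:non}. Section~\ref{sec:smooth} deals with inertia and with smooth data.

\section{Notation, assumptions, and main results}\label{sec:main}

The set $\Omega\subset\RR^n$, $n\ge1$, is bounded, connected, open and smooth. Volumes and integrals refer to Lebesgue measure normalized by $|\Omega|=1$. We set
\[
H:=L^2(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\text{ on }\Gamma\},
\]
and write $\|\cdot\|$ for the norm of $H$. With $-\infty\le a<r_1<r_2<b\le+\infty$ and $\phi:=\psi'$, we assume that
\begin{subequations}\label{hyp}
\begin{gather}
\psi\in C^2(a,b),\qquad \lim_{r\to a}\phi(r)=-\infty,\qquad\lim_{r\to b}\phi(r)=+\infty,\\
\phi'>0\ \text{ on }(a,r_1)\cup(r_2,b),\qquad \phi'<0\ \text{ on }(r_1,r_2),\\
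\beta\text{ is a maximal monotone graph in $\RR\times\RR$, with }0\in\beta(0).
\end{gather}
\end{subequations}
The three \emph{phases} are $K_1:=(a,r_1]$, $K_2:=[r_1,r_2]$ and $K_3:=[r_2,b)$. We denote by $s_i$ the inverse of $\phi|_{K_i}$, and put $A:=\phi(r_2)$, $B:=\phi(r_1)$. On $(A,B)$ the three branches are of class $C^1$, with
\[
s_1<s_2<s_3,\qquad s_1'>0,\quad s_2'<0,\quad s_3'>0 .
\]
The resolvent $g:=(\mathrm{Id}+\beta)^{-1}$ is nondecreasing and $1$-Lipschitz, and it vanishes exactly on $\beta(0)$. In particular $g(r)^2\le r\,g(r)$.

\head{Definition of solutions.} A solution of \eqref{sys} is a pair $u\in C^1([0,\infty);H)$, $\mu\in L^\infty(0,\infty;W)$ such that $u$ takes values in a compact subset of $(a,b)$ and
\[
\dt u(t)=\Delta\mu(t)=g\bigl(\mu(t)-\phi(u(t))\bigr)\quad\text{a.e. in $\Omega$, for all }t\ge0 .
\]
Every measurable $u_0$ with values in a compact subset of $(a,b)$ is the initial value of a unique such $u$ (see Section~\ref{sec:est}). The mass $M:=\io u(t)$ is conserved.

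\head{Degenerate masses.} We call $M\in(a,b)$ \emph{degenerate} if there are a compact interval $I\subset(A,B)$ of positive length and weights $\lambda_i$ such that
\begin{equation}\label{deg}
\lambda_1,\lambda_2,\lambda_3>0,\qquad \sum_{i=1}^3\lambda_i=1,\qquad \sum_{i=1}^3\lambda_is_i(\sigma)=M\quad\text{for all }\sigma\in I .
\end{equation}
Given a measurable partition of $\Omega$ into sets $\Omega_i$ with $|\Omega_i|=\lambda_i$, the functions
\begin{equation}\label{arc}
u_\sigma:=\sum_{i=1}^3 s_i(\sigma)\mathbf 1_{\Omega_i},\qquad\sigma\in I,
\end{equation}
then form an arc of steady states of mass $M$.

\begin{theorem}[Criterion for stabilization]\label{T1}
Assume \eqref{hyp} and let $M\in(a,b)$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] For every solution of \eqref{sys} with mass $M$, $u(t)$ converges in $H$ to a steady state as $t\to\infty$.
\item[\rm(b)] Either $\beta(0)\ne\{0\}$, or $M$ is not degenerate.
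\end{itemize}
\end{theorem}

The implication (a)$\Rightarrow$(b) is contained in the next, more precise, result.

\begin{theorem}[Arcs as $\omega$-limit sets]\label{T2}
Assume \eqref{hyp}, \eqref{deg} and $\beta(0)=\{0\}$. Let $(\Omega_i)$ be any partition as in \eqref{arc}, and let $k_1<k_2$ be interior points of $I$. Then \eqref{sys} has a solution of mass $M$ whose $\omega$-limit set in $H$ is $\{u_\sigma:\ k_1\le\sigma\le k_2\}$.
\end{theorem}

\begin{theorem}[Smooth non-convergent solutions]\label{T3}
Let $\psi$ be given by \eqref{quartic} and let $\beta=0$. For all $k\in\mathbb N$ and $\delta>0$, problem \eqref{sys} has a bounded solution with $u,\mu\in C^\infty(\overline\Omega\times[0,\infty))$ and mass $1/2$, such that
\[
\|u(0)-\tfrac12\|_{C^k(\overline\Omega)}+\|\dt u(0)\|_{C^k(\overline\Omega)}\le\delta
\]
and $u(t)$ has no limit as $t\to\infty$, even in the weak topology of $H$. The same statement holds for the inertial problem \eqref{inert}.
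\end{theorem}

For the bar, the absence of a weak limit means that the displacement $y$ itself fails to converge.

\begin{remark}
For the standard potentials the criterion is easy to apply. Let $\psi$ be analytic, with $\phi''(r_1)\ne0$ and $\phi''(r_2)\ne0$. Then \eqref{deg} extends to all of $(A,B)$. As $\sigma\to B$ we have $s_1'\to\infty$ and $s_2'/s_1'\to-1$, while $s_3'$ stays bounded. Hence $\lambda_1=\lambda_2$, and likewise $\lambda_2=\lambda_3$.

For \eqref{quartic} we have $s_1+s_2+s_3=3/2$, so $M=1/2$ is degenerate and no other mass is.

For the logarithmic potential, $\phi(r)=\vartheta\operatorname{artanh}r-r$ with $0<\vartheta<1$. Write $\phi(r)=-cr+\sum_{j\ge1}c_jr^{2j+1}$ with $c,c_j>0$. At the positive zero $r_*$ of $\phi$ we get $\phi'(r_*)=\sum_j2jc_jr_*^{2j}>2c$, so $\sum_is_i'(0)\neq0$. No mass is degenerate, and all solutions converge.
\end{remark}

\section{Basic estimates}\label{sec:est}

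We write $C$ and $c$ for positive constants whose value may change from line to line.

\head{Existence, uniqueness, and $L^\infty$ bounds.} We argue as in \cite{NP,BCT}. Fix $R$ larger than $|A|$, $|B|$ and $\|\phi(u_0)\|_{L^\infty}$. Put $a':=s_1(-R)$ and $b':=s_3(R)$, so that $|\phi|\le R$ on $[a',b']$. For $|f|\le R$ consider the problem
\[
\mu\in W,\qquad-\Delta\mu+g(\mu-f)=0 .
\]
If $\epsilon\mu$ is added to the left-hand side, there is a unique solution, and it is bounded by $R$. As $\epsilon\to0$ it converges to the solution of least norm, which we select. The rate $v(f):=g(\mu-f)$ does not depend on this selection. Indeed, denoting differences by a bar, we have
\[
\|\bar v\|^2\le\io\bar v\,(\bar\mu-\bar f)=-\|\nabla\bar\mu\|^2-\io\bar v\bar f,
\qquad\text{whence}\quad\|\bar v\|\le\|\bar f\| .
\]
So \eqref{sys} is the equation $\dt u=v(\phi(u))$, whose right-hand side is Lipschitz on the closed convex set $\{u\in H:\ a'\le u\le b'\}$. Since $|\mu|\le R$, we have $-C(u-a')\le v(\phi(u))\le C(b'-u)$. Small Euler steps therefore preserve this set, and global existence and uniqueness follow.

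\head{A penalized system.} Let $I=[k_-,k_+]$, and let $P$ be the projection of $\RR$ onto $I$. We consider
\begin{equation}\label{pen}
\dt u=g\bigl(Pw-\phi(u)\bigr),\qquad \Delta w=\dt u+z,\qquad z:=w-Pw,
\end{equation}
for all $t\geq 0$. Here $(u,w)$ has the regularity of a solution, and $u$ takes values in a compact interval $K\subset(a,b)$. If $z=0$, this is \eqref{sys} with $\mu=w$. In particular, the solutions found above solve \eqref{pen} with $I=[-R,R]$. In the rest of this section, constants depend only on $\Omega,\psi,\beta,I$ and $K$.

We have $|\dt u|\le C$, and the maximum principle gives $\|z\|_{L^\infty}\le\|\dt u\|_{L^\infty}$. By elliptic regularity,
\begin{equation}\label{C1}
\|w(t)\|_{C^1(\overline\Omega)}\le C .
\end{equation}
The mass $m(t):=\io u(t)$ satisfies
\begin{equation}\label{mass}
m'(t)=-\io z(t).
\end{equation}

\head{Energy estimate.} For $k\in I$ put
\[
\mathcal E_k(t):=\io\bigl(\psi(u)-ku\bigr),\qquad
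D(t):=\io\Bigl(|\nabla w|^2+\dt u\,\bigl(Pw-\phi(u)\bigr)+z^2\Bigr).
\]
We test the second equation of \eqref{pen} by $w-k=(Pw-\phi(u))+z+(\phi(u)-k)$. We use the inequalities $z(w-k)\ge z^2$ and $2|z\,\dt u|\le z^2+\dt u\,(Pw-\phi(u))$. The result is
\begin{equation}\label{energy}
\tfrac12D(t)\le-\mathcal E_k'(t)\qquad\text{for every }k\in I,
\end{equation}
where $\mathcal E_k'=\io(\phi(u)-k)\dt u$. In particular,
\begin{equation}\label{total}
\int_0^\infty D\le C .
\end{equation}

\head{Distance from equilibrium.} We set
\begin{equation}\label{defe}
\sigma(t):=P\Bigl(\io\phi(u(t))\Bigr),\qquad e(t):=\|w(t)-\sigma(t)\|_{L^\infty}+\|\phi(u(t))-\sigma(t)\| .
\end{equation}
A \emph{modulus} is a nondecreasing function $\omega\geq 0$ with $\omega(0+)=0$.

\begin{lemma}\label{L1}
If $\beta(0)=\{0\}$, there is a modulus $\omega$, depending only on $\Omega,\psi,\beta,I$ and $K$, such that
\begin{equation}\label{near}
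e(t)\le\omega\Bigl(\int_t^{t+1}D\Bigr)\qquad\text{for all }t\ge0 .
\end{equation}
If $\beta=0$, one can take $\omega(\delta)=C\delta^{\theta}$ for some $\theta>0$.
\end{lemma}

\begin{proof}
The function $r\,g(r)$ is bounded away from zero outside every neighbourhood of $0$, and $Pw-\phi(u)$ is bounded. Hence $\|Pw-\phi(u)\|$ is controlled by a modulus of $D$. So are $\|z\|$ and $\|w-\io w\|$, and consequently also $\|w-\sigma\|$ and $\|\phi(u)-\sigma\|$. Interpolation with \eqref{C1} yields $e(t)\le\omega_1(D(t))$ for some modulus $\omega_1$, which is of power type if $\beta=0$.

Now let $\delta:=\int_t^{t+1}D$, and pick $t^*\in[t,t+1]$ with $D(t^*)\le\delta$. Since $\|\dt u\|^2\le D$, we have $\|u(t)-u(t^*)\|\le\delta^{1/2}$. Inequality \eqref{energy} with $k=\sigma(t^*)$ gives
\[
D(t)\le C\|\phi(u(t))-\sigma(t^*)\|\le C\bigl(\omega_1(\delta)+\delta^{1/2}\bigr),
\]
and \eqref{near} follows.
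\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

In this section we prove that (b) implies (a). It suffices to show that $u(t)$ converges in $H$, since the limit of a trajectory of $\dt u=v(\phi(u))$ is a steady state.

\head{Graphs with a jump at the origin.} Let $0\ne\xi_0\in\beta(0)$, and put $\xi:=\mu-\phi(u)-\dt u\in\beta(\dt u)$. Monotonicity gives $\xi\,\dt u\ge(\xi_0\,\dt u)^+$. As $\dt u$ has mean zero,
\[
D\ge\io\xi\,\dt u\ge\frac{|\xi_0|}2\io|\dt u| .
\]
By \eqref{total}, $u(t)$ converges in $L^1(\Omega)$, and hence in $H$.

\head{Graphs that are single-valued at the origin.} Let $\beta(0)=\{0\}$. By \eqref{total} and Lemma~\ref{L1}, applied with $I=[-R,R]$, the function $\sigma=\io\phi(u)$ satisfies
\begin{equation}\label{slow}
\|\mu(t)-\sigma(t)\|_{L^\infty}+\|\phi(u(t))-\sigma(t)\|+|\sigma'(t)|\to0\qquad\text{as }t\to\infty.
\end{equation}

Suppose first that $\sigma(t)\to\sigma_\infty$. For almost every $x$, the function $u(x,\cdot)$ solves $\dt u=g(\sigma_\infty-\phi(u)+o(1))$. Every interval of positive length contains a compact subinterval on which $\phi\ne\sigma_\infty$. For large times, $u(x,\cdot)$ can cross such a subinterval in one direction only. Therefore $u(x,t)$ converges for almost every $x$, and $u(t)$ converges in $H$.

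It remains to show that $M$ is degenerate whenever $\sigma$ does not converge. In that case choose an interval $J=[k_1,k_2]$ that contains neither $A$ nor $B$, with
\[
\liminf_{t\to\infty}\sigma(t)<k_1<k_2<\limsup_{t\to\infty}\sigma(t).
\]
There are compact time intervals $Q_j$, tending to infinity, such that $\sigma(Q_j)=J$. If $J$ were disjoint from $[A,B]$, then \eqref{slow} would give $\phi(M)=k$ for every $k\in J$, which is absurd. So $J\subset(A,B)$.

\head{Volume fractions.} Let $\chi_1,\chi_2,\chi_3$ be a smooth partition of unity on $\RR$ with $\chi_i=1$ near $s_i(J)$. For large $j$ and $t\in Q_j$, we have $|\mu-\phi(u)|\ge c$ wherever $\chi_i'(u)\neq0$. Hence
\[
\Bigl|\frac d{dt}\io\chi_i(u)\Bigr|\le C\io\dt u\,(\mu-\phi(u))\le CD\qquad\text{on }Q_j .
\]
By \eqref{total}, along a subsequence $\io\chi_i(u(t))$ tends to a constant $\lambda_i\ge0$, uniformly for $t\in Q_j$, and $\sum_i\lambda_i=1$. Let $k\in J$, and let $t_j\in Q_j$ satisfy $\sigma(t_j)=k$. Then \eqref{slow} implies
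\begin{equation}\label{young}
\io G(u(t_j))\to\sum_i\lambda_iG(s_i(k))\qquad\text{for every continuous }G .
\end{equation}
Taking $G(r)=r$ we find that $\sum_i\lambda_is_i=M$ on $J$. Since $s_1$ and $s_3$ are strictly increasing, $\lambda_2>0$.

\head{Both stable phases are present.} Suppose that $\lambda_3=0$. We use one of the Lyapunov functionals of \cite{NP,Pl}. Let
\[
h(s):=(k_2-s)^+,\qquad G(r):=\int_{r_1}^rh(\phi(r'))\,dr',\qquad \mathcal G(t):=\io G(u(t)).
\]
The function $G$ is nondecreasing and vanishes on $[s_1(k_2),s_2(k_2)]$. Testing $\dt u=\Delta\mu$ by $h(\mu)$, we obtain
\begin{equation}\label{entropy}
\mathcal G'=\io\bigl(h(\phi(u))-h(\mu)\bigr)\dt u+\int_{\{\mu<k_2\}}|\nabla\mu|^2 .
\end{equation}
Both terms are nonnegative. By \eqref{young} with $k=k_2$, the limit of $\mathcal G$ is $0$.

On the other hand, by \eqref{slow} there are arbitrarily long time intervals on which $\mu\ge k_2+c$. During such an interval, $\dt u\ge g(c)>0$ wherever $u\le s_1(k_2)$. So there is a time $t_0$ at which $u\ge s_1(k_2)$ almost everywhere, and then $\mathcal G(t_0)\ge0$. It follows that $\mathcal G=0$ on $[t_0,\infty)$.

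Now take a large $t>t_0$ with $\sigma(t)=k_1$. Then $\mu(t)<k_2$ everywhere, and \eqref{entropy} gives $\nabla\mu(t)=0$. Thus $u(t)$ is a steady state. By uniqueness, $\sigma$ is constant from then on, a contradiction.

Hence $\lambda_3>0$, and by symmetry $\lambda_1>0$. So $M$ is degenerate, and (b) implies (a).\qed

\section{Existence of non-convergent solutions}\label{sec:non}

In this section we assume that $\beta(0)=\{0\}$, that \eqref{deg} holds on $I=[k_-,k_+]$, and that $|\Omega_i|=\lambda_i$. We take $K:=[s_1(k_-),s_3(k_+)]$.

An \emph{exit time} is a measurable function $T:\Omega\to[0,\infty]$ that is infinite on $\Omega_2$ and finite on $\Omega_1\cup\Omega_3$. The volumes that have yet to leave the unstable phase are
\[
\eta_i(t):=|\{x\in\Omega_i:\ T(x)>t\}|\quad(i=1,3),\qquad\eta:=\eta_1+\eta_3 .
\]
They decrease to zero. All constants and moduli in Propositions~\ref{P1} and \ref{P2} are independent of $T$.

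\head{Solutions with prescribed exit times.}

\begin{proposition}\label{P1}
For every exit time $T$, system \eqref{pen} has a solution with values in $K$ such that
\begin{equation}\label{side}
\begin{aligned}
&u(x,t)\in K_2&&\text{for }x\in\Omega,\ \ t<T(x),\\
&u(x,t)\in K_1,\quad u(x,T(x))=r_1&&\text{for }x\in\Omega_1,\ t\ge T(x),\\
&u(x,t)\in K_3,\quad u(x,T(x))=r_2&&\text{for }x\in\Omega_3,\ t\ge T(x).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a fixed point.} We first replace $g$ by $g_\epsilon:=g+\epsilon\,\mathrm{Id}$, where $0<\epsilon\le1$. (If $\beta=0$, this replacement and Step~2 are unnecessary.) Let $\mathcal S$ be the set of continuous functions $\zeta:\overline\Omega\times[0,\infty)\to I$, with the topology of locally uniform convergence. Given $\zeta\in\mathcal S$ and $x\in\overline\Omega$, consider the scalar equation
\begin{equation}\label{scalar}
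U'=g_\epsilon\bigl(\zeta(x,t)-\phi(U)\bigr).
\end{equation}
Its right-hand side is negative at $r_1$ and positive at $r_2$. It is nonnegative at the points $s_i(k_-)$ and nonpositive at the points $s_i(k_+)$.

Let $U_1(x,\tau,\cdot)$ be the solution that equals $r_1$ at time $\tau$. By these signs, it lies in $[r_1,s_2(k_-)]$ before $\tau$ and in $[s_1(k_-),r_1]$ afterwards. Similarly, the solution $U_3(x,\tau,\cdot)$ that equals $r_2$ at time $\tau$ lies in $[s_2(k_+),r_2]$ before $\tau$ and in $[r_2,s_3(k_+)]$ afterwards.

The interval $s_2(I)$ is invariant backward in time. By compactness, some solution $U_2(x,\cdot)$ stays in it for all $t\ge0$. No other solution stays in $K_2$ forever, because in $K_2$ the distance between two solutions increases at a rate bounded away from zero.

We define $u(x,t):=U_i(x,T(x),t)$ on $\Omega_i$ for $i=1,3$, and $u:=U_2$ on $\Omega_2$. This function satisfies \eqref{side} and $|\dt u|\le C$. By uniqueness, the $U_i$ depend continuously on their arguments and on $\zeta$. Hence $u$ is measurable, and $\zeta\mapsto u$ is continuous into $C([0,t];H)$ for each $t$.

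Next, let $w(t)\in W$ solve
\begin{equation}\label{ell}
-\Delta w+g_\epsilon\bigl(Pw-\phi(u(t))\bigr)+w-Pw=0 .
\end{equation}
The nonlinearity has slope at least $\epsilon$ in $w$. So $w(t)$ is unique and is a Lipschitz function of $u(t)$ in $H$. It satisfies \eqref{C1} uniformly in $\epsilon$. Therefore $\zeta\mapsto Pw$ maps $\mathcal S$ continuously into a compact subset of $\mathcal S$. The Schauder--Tychonoff theorem provides a fixed point, that is, a solution $(u^\epsilon,w^\epsilon)$ of \eqref{pen}, \eqref{side} with $g_\epsilon$ in place of $g$.

\smallskip
\emph{Step 2: the limit $\epsilon\to0$.} The functions $\zeta=Pw^\epsilon$ are Lipschitz in $x$, uniformly in $t$ and $\epsilon$. By Gronwall's lemma, $U_1^\epsilon$ and $U_3^\epsilon$ are locally equi-Lipschitz. So are the $U_2^\epsilon$, since
\[
|U_2^\epsilon(x,t)-U_2^\epsilon(y,t)|\le\max_I|s_2'|\;\sup_{s\ge0}|\zeta(x,s)-\zeta(y,s)| .
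\]
Indeed, by \eqref{scalar} a larger difference would grow without bound. Along a subsequence, $u^\epsilon$ thus converges pointwise to a function $u$ that satisfies \eqref{side}.

For fixed $t$, each limit point of $w^\epsilon(t)$ solves \eqref{ell} with $\epsilon=0$. By monotonicity, two solutions of that problem differ by a constant and give the same function $g(Pw-\phi(u(t)))$. So $\dt u^\epsilon(t)$ converges in $H$ to this function, which for the same reason depends continuously on $u(t)$. Taking for $w(t)$ the solution of least norm, we obtain \eqref{pen}.
\end{proof}

\head{The energy along the steady states.} For $\sigma\in I$ put $\Psi_i(\sigma):=\psi(s_i(\sigma))-\sigma s_i(\sigma)$, so that $\Psi_i'=-s_i$. By \eqref{deg}, there is a constant $E_*$ with $\sum_i\lambda_i\Psi_i(\sigma)=E_*-M\sigma$. The contribution of the points that have yet to leave is
\[
\Phi(t,\sigma):=\eta_1(t)(\Psi_2-\Psi_1)(\sigma)+\eta_3(t)(\Psi_2-\Psi_3)(\sigma).
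\]
The signs of the $s_i'$ make this function convex in $\sigma$:
\begin{equation}\label{convex}
\partial_\sigma\Phi=\eta_3(s_3-s_2)-\eta_1(s_2-s_1),\qquad \partial^2_\sigma\Phi\ge c\,\eta .
\end{equation}
The function $p:=(s_3-s_2)/(s_3-s_1)$ is an increasing $C^1$ diffeomorphism of $(A,B)$ onto $(0,1)$. If $\eta_1,\eta_3>0$, the expression for $\partial_\sigma\Phi$ vanishes exactly at
\begin{equation}\label{target}
\sigma_*(t):=p^{-1}\bigl(\eta_1(t)/\eta(t)\bigr).
\end{equation}

\head{Removal of the penalization.} The following result is the central step.

\begin{proposition}\label{P2}
There are a constant $c_0>0$ and a nonincreasing function $\varepsilon(t)\to0$ with the following property. Suppose that $\eta_1,\eta_3>0$, that $\eta$ is locally Lipschitz with $|\eta'(t)|\le1/t$, and that for some $\delta>0$ and $t_0\ge4$
\begin{equation}\label{cond}
k_-+\delta\le\sigma_*(t)\le k_+-\delta,\qquad\varepsilon(t)\le c_0\,\delta\,\eta(t)\qquad\text{for all }t\ge t_0 .
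\end{equation}
Then on $[t_0,\infty)$ the pair $(u,w)$ of Proposition~\ref{P1} solves \eqref{sys}, has mass $M$, and satisfies
\begin{equation}\label{track}
e(t)\le\varepsilon(t),\qquad\|u(t)-u_{\sigma_*(t)}\|\le C\Bigl(\frac{\varepsilon(t)}{\eta(t)}+\eta(t)^{1/2}\Bigr).
\end{equation}
If $\beta=0$, one can take $\varepsilon(t)=Ct^{-\theta_0}$ for some $\theta_0>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: mass and energy.} Since $\phi'\ne0$ on each $s_i(I)$, we have
\begin{equation}\label{inv}
|r-s_i(\sigma)|\le C|\phi(r)-\sigma|\qquad\text{for }r\in K_i\cap K,\ \sigma\in I .
\end{equation}
By \eqref{side}, at time $t$ the values of $u$ lie in $K_1$, $K_2$ and $K_3$ on sets of volume $\lambda_1-\eta_1$, $\lambda_2+\eta$ and $\lambda_3-\eta_3$, respectively. We replace $u$ by $s_i(\sigma(t))$ on these sets. With $\sigma=\sigma(t)$ and $k\in I$, this gives
\begin{align}
m(t)&=M-\partial_\sigma\Phi(t,\sigma)+O(e(t)),\label{m}\\
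\mathcal E_k(t)&=E_*-kM+\Phi(t,\sigma)+(k-\sigma)\,\partial_\sigma\Phi(t,\sigma)+O(e(t)).\label{E}
\end{align}
Let $t'<t''$. We integrate \eqref{energy} over $(t',t'')$ with the choice $k=\sigma(t'')$. At time $t''$, the two terms containing $\Phi$ in \eqref{E} add up to $\Phi(t'',k)$. At time $t'$ their sum is at most $\Phi(t',k)$, by convexity. Since $\eta_1$ and $\eta_3$ are nonincreasing, we conclude that
\begin{equation}\label{key}
\int_{t'}^{t''}D\le C\bigl(\eta(t')-\eta(t'')+e(t')+e(t'')\bigr).
\end{equation}

\emph{Step 2: a decay rate independent of $T$.} Let $t\ge4$ and $\ell:=\lfloor\sqrt t\rfloor$. By \eqref{total}, there are $t'\in\{t-\ell,\dots,t-1\}$ and $t''\in\{t+1,\dots,t+\ell\}$ such that
\[
\int_{t'}^{t'+1}D+\int_{t''}^{t''+1}D\le Ct^{-1/2}.
\]
Moreover, $\eta(t')-\eta(t'')\le2\ell/(t-\ell)\le4t^{-1/2}$. We apply Lemma~\ref{L1} at $t'$ and $t''$, then \eqref{key}, and then Lemma~\ref{L1} at $t$. This yields
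\[
e(t)\le\varepsilon(t):=\omega\bigl(Ct^{-1/2}+C\omega(Ct^{-1/2})\bigr).
\]

\emph{Step 3: the penalization vanishes.} Let $t\ge t_0$, and suppose that $z(\cdot,t)>0$ somewhere. Then $\sigma(t)\ge k_+-e(t)\ge\sigma_*(t)+\delta/2$, provided $c_0\le1/2$. By \eqref{convex}, \eqref{m} and \eqref{cond},
\[
m(t)-M\le-c\,\delta\,\eta(t)+C\varepsilon(t)<0
\]
if $c_0$ is small enough. In the same way, $m(t)>M$ if $z(\cdot,t)<0$ somewhere.

In view of \eqref{mass}, it follows that $(m-M)m'\ge0$. So $|m-M|$ is nondecreasing on $[t_0,\infty)$. But \eqref{m} shows that $|m-M|\le C(\eta+\varepsilon)\to0$. Hence $m=M$ on $[t_0,\infty)$, and therefore $z=0$ there.

Finally, \eqref{convex} and \eqref{m} now give $c\,\eta\,|\sigma-\sigma_*|\le C\varepsilon$. Together with \eqref{inv}, this proves \eqref{track}.
\end{proof}

\head{Proof of Theorem~\ref{T2}.} Choose times $0=\tau_0<\tau_1<\dots$ with increasing gaps and with $\varepsilon(\tau_j)\le4^{-j}$ for $j\ge1$. Let $\eta$ be piecewise linear with $\eta(\tau_j)=2^{-j}\eta_0$, where $0<\eta_0\le\min\{\lambda_1,\lambda_3\}$ is small. Then $\varepsilon/\eta\to0$. Since $\eta$ is convex and decreasing, $|\eta'(t)|\le\eta_0/t$. Put
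\[
\sigma_*:=\frac{k_1+k_2}2+\frac{k_2-k_1}2\,\sin\log\log\frac1\eta,\qquad\eta_1:=p(\sigma_*)\,\eta,\qquad\eta_3:=\eta-\eta_1 .
\]
For small $\eta_0$ we have
\[
\frac{d\eta_1}{d\eta}=p(\sigma_*)+O\Bigl(\frac1{\log(1/\eta)}\Bigr)\in(0,1).
\]
So $\eta_1$ and $\eta_3$ are continuous and decrease to zero. As Lebesgue measure has no atoms, they are the distribution functions of some exit time $T$.

Condition \eqref{cond} holds for some $\delta>0$ and a large $t_0$, so $u(t_0+\cdot)$ solves \eqref{sys} with mass $M$. By \eqref{track}, $\|u(t)-u_{\sigma_*(t)}\|\to0$, and the limit points of $\sigma_*$ fill $[k_1,k_2]$. This proves Theorem~\ref{T2} and completes the proof of Theorem~\ref{T1}.\qed

\section{Smooth solutions, with and without inertia}\label{sec:smooth}

From now on $\beta=0$. We first extend the construction to \eqref{inert}, and then prove Theorem~\ref{T3} for both problems at once.

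\head{The inertial problem.} We replace \eqref{pen} by
\begin{equation}\label{pen2}
\dt u=Pw-\phi(u),\qquad\dt w-\Delta w=\dt\phi(u),\qquad\partial_\nu w=0,\qquad w(0)=\io\phi(u(0)).
\end{equation}
As before, $z:=w-Pw$. The function $v:=w-\phi(u)=\dt u+z$ satisfies $\dt v=\Delta w$ and $\io v=0$. Thus \eqref{mass} holds, and \eqref{pen2} reduces to \eqref{inert} when $z=0$. We claim that Propositions~\ref{P1} and \ref{P2} remain true, with \eqref{pen2} and \eqref{inert} in place of \eqref{pen} and \eqref{sys}.

In Step~1 of Proposition~\ref{P1} we use the heat equation of \eqref{pen2} instead of \eqref{ell}. Its right-hand side is bounded, and $\io w=\io\phi(u)$. The Neumann heat semigroup decays exponentially on functions of mean zero. Parabolic regularity therefore shows that $w$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, with uniform constants on $\overline\Omega\times[0,\infty)$. This gives the compactness of $\zeta\mapsto Pw$. The map is continuous because $\dt\phi(u)$ depends on $\zeta$ continuously in the weak$^*$ topology.

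For Proposition~\ref{P2} we redefine
\[
\mathcal E_k:=\io\Bigl(\tfrac12\,v\,(-\Delta)^{-1}v+\psi(u)-ku\Bigr),\qquad D:=\io\bigl(|\dt u|^2+z^2\bigr),
\]
where $(-\Delta)^{-1}$ is the Neumann inverse on functions of mean zero. For $k\in I$,
\[
-\mathcal E_k'=\io\bigl(v(w-k)-(\phi(u)-k)\dt u\bigr)=\io\bigl(|\dt u|^2+z\,\dt u+z(w-k)\bigr)\ge\tfrac12D .
\]
So \eqref{energy} and \eqref{total} hold. Since $\|v\|\le e$, the kinetic term does not affect \eqref{E}.

It remains to check Lemma~\ref{L1}. As $e$ is bounded, we may assume that $\int_t^{t+1}D\le\delta\le1$. The functions $v$ and $z$ are $\frac12$-H\"older in time, so $\|v\|+\|z\|\le C\delta^{1/4}$ on $[t,t+1]$. For $0<h\le1$ we have $\Delta\int_t^{t+h}w=v(t+h)-v(t)$, and hence
\[
\Bigl\|w(t)-\io w(t)\Bigr\|\le C\bigl(h^{1/2}+h^{-1}\delta^{1/4}\bigr).
\]
We take $h=\delta^{1/6}$ and interpolate with the Lipschitz bound on $w$. This gives \eqref{near} with a modulus of power type. The proof of Proposition~\ref{P2} uses nothing else, so the claim is proved.

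\head{A smooth exit time.} Let $\psi$ be given by \eqref{quartic}. Then \eqref{deg} holds with $M=1/2$ and $\lambda_i=1/3$ on every compact interval $I\subset(A,B)$. Choose $\ell_1<\ell_3$ so that
\[
\Omega_1:=\{x\in\Omega:\ x_1<\ell_1\},\qquad\Omega_3:=\{x\in\Omega:\ x_1>\ell_3\}
\]
have volume $1/3$, and let $\Omega_2$ be the rest of $\Omega$. Let $d(x)\in[0,\bar d\,]$ be the distance of $x_1$ from $[\ell_1,\ell_3]$. For $i=1,3$, the function $V_i(s):=|\{x\in\Omega_i:\ d(x)<s\}|$ is Lipschitz. It is comparable to $\min\{s,1\}$, because the hyperplane $\{x_1=\ell_i\}$ meets $\Omega$.

For $0<s\le\bar d$ and a parameter $L\geq1$, put
\[
q_1(s):=s,\qquad q_3(s):=s\,\exp\bigl(L\sin\log\log(e^{2L}\bar d/s)\bigr).
\]
The derivative $q_3'$ lies between two positive constants. Let $\bar q$ be an upper bound for $q_1$ and $q_3$. For $N,T_0\ge1$ we define
\[
T(x):=T_0\bigl(\bar q/q_i(d(x))\bigr)^N\qquad\text{for }x\in\Omega_i,\ i=1,3.
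\]
Then $T\ge T_0$ and $|\partial_x^\gamma T|\le C_{\gamma,N}T^{1+|\gamma|}$. The set $\{x\in\Omega_i:\ T>t\}$ is given by the inequality $q_i(d)<\bar q\,(T_0/t)^{1/N}$. Consequently, for $t\ge1$,
\[
c\le\frac{\eta_1(t)}{\eta_3(t)}\le C,\qquad\eta(t)\ge c\,t^{-1/N},\qquad|\eta'(t)|\le\frac C{Nt},
\]
with constants independent of $N$ and $T_0$; for $t<1$, $\eta$ is constant.

We fix the parameters in the following order.
\begin{itemize}
\item We take $L$ so large that $\liminf\eta_1/\eta_3<\frac12$ and $\limsup\eta_1/\eta_3>2$. This is possible because $q_3(s)/s$ oscillates between $e^{-L}$ and $e^L$ as $s\to0$. By \eqref{target}, $\sigma_*$ has no limit.
\item The values of $\sigma_*$ lie in a compact subset of $(A,B)$ that is independent of $N$ and $T_0$. We choose $I$ to contain this set in its interior.
\item We take $N$ so large that $|\eta'|\le1/t$ and $1/N<\theta_0$.
\end{itemize}
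Then $\varepsilon/\eta\to0$, and \eqref{cond} holds with a time $t_0$ independent of $T_0$. On $[t_0,\infty)$ the pair $(u,\mu):=(u,w)$ solves \eqref{sys}, respectively \eqref{inert}, with mass $1/2$. By \eqref{track}, $u(t)$ has two distinct limit points in $H$, and so it has no weak limit.

\head{Regularity in time.} All time derivatives of $u$ and $\mu$ are bounded on $\Omega\times[t_0+1,\infty)$, uniformly in $T_0$. For \eqref{sys} this follows by differentiating the identities $\dt u=\mu-\phi(u)$ and $\mu=(1-\Delta)^{-1}\phi(u)$, since the resolvent is bounded on $L^\infty(\Omega)$.

For \eqref{inert} we have $\dt\mu-\Delta\mu=F:=\phi'(u)(\mu-\phi(u))$. Suppose that the time derivatives of $\mu$ up to order $j$ are bounded. Then $\dt^jF$ is bounded, so $\dt^j\mu$ is H\"older continuous in $t$, uniformly in $x$. The same is then true of $\dt^jF$, and hence $\dt^{j+1}\mu$ is bounded. These are the standard estimates for the Neumann heat equation, and each step costs an arbitrarily short initial time interval.

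\head{Regularity in space.} Let $t_1\ge t_0+1$, take $T_0:=2t_1$, and set $\rho(t):=1+(t-t_1)^+$. Then
\begin{equation}\label{weight}
T\le2\rho(T),\qquad\rho(s)\le\rho(t)(1+|t-s|).
\end{equation}
We say that a function on $\overline\Omega\times[t_0+1,\infty)$ is \emph{of class $k$} if its derivatives $\dt^j\partial_x^\gamma$, for $j\ge0$ and $|\gamma|\le k$, are continuous and bounded by $C\rho(t)^C$. Here $C$ may depend on $j$ and $k$, but not on $t_1$.

The function $\Delta\dt^j\mu$ equals $\dt^{j+1}u$ for \eqref{sys} and $\dt^{j+2}u$ for \eqref{inert}. By elliptic regularity, $\mu$ is of class $1$, and it is of class $k+1$ whenever $u$ is of class $k$. To conclude that both functions are of every class, we assume that $\mu$ is of class $k$ and prove the same for $u$.

Where $d>0$, the function $u$ is determined by $\dt u=\mu-\phi(u)$ and by its constant value at time $T(x)$, so it is $C^k$ there. We estimate $y:=\partial_x^\gamma u$ by induction on $|\gamma|$, for $1\le|\gamma|\le k$. The bounds on its time derivatives then follow from the equation. We have $\dt y+\phi'(u)y=F_\gamma$, where $F_\gamma$ is a polynomial in $\partial_x^\gamma\mu$ and in derivatives of $u$ of lower order. Thus
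\begin{equation}\label{duh}
y(t)=E(t,T)\,y(T)+\int_T^tE(t,s)F_\gamma(s)\,ds,\qquad E(t,s):=\exp\Bigl(-\int_s^t\phi'(u)\Bigr).
\end{equation}

Since $\mu\in I$, the trajectory $u(x,\cdot)$ crosses a fixed neighbourhood of $r_1$ or $r_2$ once, in a bounded time. Outside this time interval, $\phi'(u)\le-c$ before $T$ and $\phi'(u)\ge c$ after $T$. Hence
\[
E(t,s)\le Ce^{-c|t-s|}\qquad\text{whenever $s$ lies between $T$ and $t$.}
\]
Differentiating the identity $u(x,T(x))=\mathrm{const}$ expresses $y(T)$ through derivatives of $T$ and derivatives of $u$ of spatial order less than $|\gamma|$. So $|y(T)|\le C\rho(T)^C$. Now \eqref{weight} and \eqref{duh} give $|y(t)|\le C\rho(t)^C$.

It remains to treat the set $\{d=0\}$, where $u=U_2$. Let the exit time tend to infinity while $x\to x_0$. The trajectory tends to a solution that stays in $K_2$ forever, hence to $U_2(x_0,\cdot)$. The first term in \eqref{duh} tends to zero. By induction and dominated convergence,
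\[
y(t)\to-\int_t^\infty E(t,s)F_\gamma(s)\,ds
\]
locally uniformly in $t$. The right-hand side is computed with $U_2$ and with the limits of the lower derivatives, so it depends only on $x_0$ and $t$.

We use this twice. Applied to $U_1(x,\tau,t)$ with constant $\tau\to\infty$, it shows that $U_2$ is of class $k$ on $\overline\Omega$, with these limits as its derivatives. Applied with $T=T(x)$ and $d(x)\to0$, it shows that the derivatives of $u$ match those of $U_2$ on the hyperplanes $\{x_1=\ell_i\}$. So $u$ is of class $k$.

\head{Proof of Theorem~\ref{T3}.} We have found a smooth non-convergent solution on $[t_1,\infty)$. Since $\rho(t_1)=1$, the functions $u(t_1)$ and $\dt u(t_1)$ are bounded in every $C^k(\overline\Omega)$, independently of $t_1$. Since $T\geq2t_1$, all values of $u(t_1)$ lie in $K_2$, and their mean is $1/2$. By \eqref{track} and \eqref{inv},
\[
\|u(t_1)-\tfrac12\|+\|\dt u(t_1)\|\le C\varepsilon(t_1).
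\]
By interpolation, $u(t_1)-\frac12$ and $\dt u(t_1)$ tend to zero in every $C^k(\overline\Omega)$ as $t_1\to\infty$. We take $t_1$ large and use it as the origin of time.\qed

\begin{remark}
The solutions constructed here keep a set of positive measure in the unstable phase forever, and we expect their initial data to be exceptional. We have not proved that generic data of a degenerate mass converge. Nor have we extended the criterion of Theorem~\ref{T1} to potentials with more than two wells, or to \eqref{inert}, for which the monotonicity formula \eqref{entropy} is not available.
\end{remark}

\end{document}
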